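\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GQ}{\mathrm{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
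\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pialg}{\pi_1^{\mathrm{alg}}}
\newcommand{\wh}{\widehat}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Non-conjugate Beauville surfaces]{Non-conjugate Beauville surfaces with the same algebraic fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Beauville surface is a rigid surface obtained as the quotient of a product of two curves of genus at least $2$ by a free action of a finite group. Hughes, Llosa Isenrich, Py, Stover and Vidussi asked whether a rigid variety of this kind is determined, up to conjugation by $\Aut(\CC)$, by its algebraic fundamental group.

We show that it is not, even up to homotopy equivalence. There are arbitrarily large sets of Beauville surfaces, all defined over $\QQ$, with isomorphic algebraic fundamental groups and pairwise non-isomorphic topological fundamental groups.

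For every Beauville surface with abelian group we determine all residually finite K\"ahler groups whose profinite completion is its algebraic fundamental group. We also prove that a Beauville surface defined over $\QQ$ can share its algebraic fundamental group with one whose field of moduli contains any given number field.
\end{abstract}
\maketitle

\section*{Introduction}

The algebraic fundamental group $\pialg(X)$ of a smooth complex projective variety is the profinite completion of $\pi_1(X)$. It does not change when $X$ is replaced by its conjugate under a field automorphism of $\CC$. Since the work of Serre \cite{Ser} it is known that $\pi_1(X)$ itself may change.

The surfaces isogenous to a product, introduced by Catanese \cite{Cat00}, display this phenomenon in abundance, and so do the rigid ones among them, the \emph{Beauville surfaces}; see \cite{BCG,GJT2,GJ}. In all these papers the algebraic fundamental groups are isomorphic because the surfaces are conjugate.

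Recently Hughes, Llosa Isenrich, Py, Stover and Vidussi \cite{HLPSV} studied the converse. Let $X_1$ be a free quotient of a product of curves of genus at least $2$, and let $X_2$ be an aspherical compact K\"ahler manifold with residually finite fundamental group. They proved that, if $\pi_1(X_1)$ and $\pi_1(X_2)$ have isomorphic profinite completions, then $X_2$ is also such a quotient, by the same finite group. They then asked \cite[Section 1]{HLPSV} whether $X_2$ must be conjugate to $X_1$ when $X_1$ is rigid.

One operation besides conjugation was already available, namely reversing the orientation of one of the curves (see \cite{Cat03}). It may change the variety, but it does not change the underlying differentiable manifold. The substance of the question is therefore whether $X_2$ is at least homotopy equivalent to a conjugate of $X_1$. In this paper we answer it in the negative in this stronger form.

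Our first examples belong to the oldest family of Beauville surfaces. Let $n>1$ be coprime to $6$ and set $\ZZ_n:=\ZZ/n\ZZ$. The group $\ZZ_n^2$ acts on the Fermat curve $F_n$ of degree $n$, multiplying the first two coordinates by roots of unity. We call a matrix $A\in\GL_2(\ZZ_n)$ \emph{admissible} if its graph $G_A:=\{(w,Aw)\mid w\in\ZZ_n^2\}$ acts freely on $F_n\times F_n$, and we then set
$$S_A:=(F_n\times F_n)/G_A\,.$$
This surface has $q=0$ and $K^2=8\chi=2(n-3)^2$; for $n=5$ it is the original example of Beauville \cite{Bea}. By \cite{Cat00,GJT1} every Beauville surface with abelian group is of this form, and is defined over $\QQ$. In particular $S_A$ is isomorphic to all its conjugates.

\begin{thmA}
Let $n>5$ be coprime to $6$. For every Beauville surface $S$ with group $\ZZ_n^2$ there is a Beauville surface $S'$ with the same group such that
$$\pialg(S')\cong\pialg(S)\,,\qquad \pi_1(S')\not\cong\pi_1(S)\,.$$
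Hence $S'$ is not homotopy equivalent to any conjugate of $S$.

If $n=p$ is prime, there are at least $(p-1)/8$ Beauville surfaces defined over $\QQ$ with algebraic fundamental group $\pialg(S)$ and pairwise non-isomorphic topological fundamental groups.
\end{thmA}

Theorem A follows from a complete classification. Let $W\subset\GL_2(\ZZ_n)$ be the group of order $6$ which permutes the vectors
$$e_1=(1,0)\,,\qquad e_2=(0,1)\,,\qquad e_3=(-1,-1)\,.$$
Gonz\'alez-Diez, Jones and Torres-Teigell \cite{GJT1} showed that $S_A\cong S_B$ if and only if $B\in WA^{\pm1}W$. Recall that a \emph{K\"ahler group} is the fundamental group of a compact K\"ahler manifold.

\begin{thmB}
Let $A,B\in\GL_2(\ZZ_n)$ be admissible.
\begin{itemize}
\item[i)] $\pi_1(S_A)\cong\pi_1(S_B)$ if and only if $B\in\pm WA^{\pm1}W$.
\item[ii)] $\pialg(S_A)\cong\pialg(S_B)$ if and only if $B\in k\,WA^{\pm1}W$ for some $k\in\ZZ_n^*$.
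\item[iii)] A residually finite K\"ahler group has profinite completion isomorphic to $\pialg(S_A)$ if and only if it is isomorphic to $\pi_1(S_{kA})$ for some $k\in\ZZ_n^*$.
\end{itemize}
\end{thmB}

Part i) is an instance of Catanese's rigidity theorem, and is stated for comparison. It turns out that Beauville's original surface is the only one in this family whose fundamental group is determined by its finite quotients among residually finite K\"ahler groups (Corollary \ref{five}). The first counterexamples have $n=7$, $p_g=3$ and $K^2=32$, and are listed in Table \ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
Slopes & $A$ & $2A$\\
\hline\hline
$2,4,6$ & $\mat3164$ & $\mat6251$\\
\hline
$3,5,6$ & $\mat1436$ & $\mat2165$\\
\hline
$2,3,4$ & $\mat2241$ & $\mat4412$\\
\hline
\end{tabular}
\medskip
\caption{Fundamental groups of the Beauville surfaces with group $\ZZ_7^2$}
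\label{tab}
\end{table}

In Table \ref{tab} the three rows correspond to the algebraic fundamental groups, and the six matrices to the topological ones. The first column gives the slopes of the lines spanned by the vectors $Ae_i$.

The idea behind these results is to conjugate the two curves by \emph{different} elements of the absolute Galois group. The action remains free and the algebraic fundamental group remains the same, but in general the new surface is not a conjugate of the old one. The passage from $A$ to $kA$ resembles Hempel's examples \cite{Hem} of $3$-manifolds with the same finite quotients, where a periodic monodromy is replaced by one of its powers.

For abelian groups this operation only depends on the cyclotomic character. For non-abelian groups it detects the whole Galois group.

\begin{thmC}\quad
\begin{itemize}
\item[i)] Let $\tau\in\GQ$ be neither the identity nor complex conjugation. There is a Beauville surface $S=(C_1\times C_2)/G$, defined over $\QQ$, such that $S$ and $(C_1\times C_2^\tau)/G$ have isomorphic algebraic fundamental groups and non-isomorphic topological fundamental groups.
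\item[ii)] Let $K\subset\Qb$ be a number field. There are Beauville surfaces $S$ and $S'$ with $\pialg(S)\cong\pialg(S')$ such that $S$ is defined over $\QQ$ and the field of moduli of $S'$ contains $K$.
\end{itemize}
\end{thmC}

Our method needs a group which preserves the two factors, and says nothing on Beauville surfaces of mixed type. Nor do we decide whether infinitely many residually finite K\"ahler groups can have the same profinite completion, another question of \cite{HLPSV}.

We proceed in the following order.

Section \ref{data} recalls the description of Beauville surfaces and of their fundamental groups by triangle groups.

In Section \ref{twists} we define the twists of a Beauville surface, and show that they have the same algebraic fundamental group.

In Section \ref{genus} we use a theorem of \cite{HLPSV} to locate all residually finite K\"ahler groups with this profinite completion.

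Section \ref{moduli} contains the proof of Theorem C, which depends on a faithfulness theorem of Gonz\'alez-Diez and Jaikin-Zapirain \cite{GJ}.

In Section \ref{class} we prove Theorems A and B and compute Table \ref{tab}.

\section{The group-theoretic data}\label{data}

Set $U:=\PP^1\setminus\{0,1,\infty\}$, with base point $1/2$. Its fundamental group $F$ is free on the standard loops $x$ around $0$ and $y$ around $1$; we set $z:=(xy)^{-1}$. By a \emph{triangle group} we mean a quotient
$$\Delta(m_1,m_2,m_3):=\langle x,y,z\mid x^{m_1}=y^{m_2}=z^{m_3}=xyz=1\rangle$$
of $F$ with $\sum 1/m_i<1$. It acts on the upper half plane $\HH$ as a cocompact Fuchsian group, with quotient $\PP^1$. Complex conjugation on $\PP^1$ induces the automorphism $\iota\colon x\mapsto x^{-1},\ y\mapsto y^{-1}$.

A hat denotes profinite completion. A homomorphism to a finite group and its continuous extension to the completion will have the same name. Given such a homomorphism $\theta\colon\Delta\to G$ from a triangle group, let $\Sigma(\theta)$ be the union of all conjugates of the subgroups $\langle\theta(x)\rangle$, $\langle\theta(y)\rangle$, $\langle\theta(z)\rangle$.

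\begin{defi}
A \emph{Beauville structure} on a finite group $G$ is a pair of epimorphisms $\theta_i\colon\Delta_i\to G$ ($i=1,2$) from triangle groups, with torsion-free kernels, such that $\Sigma(\theta_1)\cap\Sigma(\theta_2)=\{1\}$.
\end{defi}

The group $G$ acts on $C_i:=\HH/\ker\theta_i$, and $\Sigma(\theta_i)$ is the set of elements having a fixed point. So the diagonal action on $C_1\times C_2$ is free. The quotient $S=(C_1\times C_2)/G$ is a Beauville surface \emph{of unmixed type}, and we consider no others. We have $S=(\HH\times\HH)/\Gamma$, where
\begin{equation}\label{fibre}
\Gamma=\{(u,v)\in\Delta_1\times\Delta_2\mid\theta_1(u)=\theta_2(v)\}\cong\pi_1(S)\,.
\end{equation}

\begin{rem}\label{closure}
The group $\Gamma$ has finite index in $\Delta_1\times\Delta_2$ and surjects onto both factors. It is therefore residually finite, and $\wh\Gamma=\pialg(S)$ is its closure in $\wh\Delta_1\times\wh\Delta_2$. This closure is the open subgroup defined by the equation in (\ref{fibre}).
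\end{rem}

The next two lemmas are well known (compare \cite{Cat00,Cat03}).

\begin{lem}\label{product}
Let $\Gamma\subset\Delta_1\times\Delta_2$ and $\Gamma'\subset\Delta_1'\times\Delta_2'$ be as in (\ref{fibre}). After possibly exchanging $\Delta_1$ and $\Delta_2$, every isomorphism $\Gamma\to\Gamma'$ is the restriction of a product $\beta_1\times\beta_2$ of isomorphisms $\beta_i\colon\Delta_i\to\Delta_i'$.
\end{lem}

\begin{proof}
Set $K_1:=\ker\theta_1\times\{1\}$ and $K_2:=\{1\}\times\ker\theta_2$. Let $N$ and $N'$ be nontrivial normal subgroups of $\Gamma$ which centralize each other. A cocompact Fuchsian group has no such pair of subgroups, so for each $i$ one of $N,N'$ has trivial image in $\Delta_i$. It follows that one of them lies in $K_1$ and the other in $K_2$.

Thus $\{K_1,K_2\}$ is the unique maximal pair of this kind, and an isomorphism maps it to the corresponding pair in $\Gamma'$. The $\beta_i$ are the maps induced on $\Delta_1=\Gamma/K_2$ and $\Delta_2=\Gamma/K_1$.
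\end{proof}

\begin{lem}\label{auttri}
Every automorphism $\beta$ of a triangle group is the conjugation by an isometry $f$ of $\HH$. Moreover:
\begin{itemize}
\item[i)] $\beta(x),\beta(y),\beta(z)$ are conjugate, in some order, to $x,y,z$ if $f$ is holomorphic, and to their inverses otherwise;
\item[ii)] if $\beta$ preserves the conjugacy class of each of $\langle x\rangle$, $\langle y\rangle$, $\langle z\rangle$, then $\beta$ is inner if $f$ is holomorphic, and $\beta\circ\iota$ is inner otherwise.
\end{itemize}
\end{lem}

\begin{proof}
Every automorphism of a cocompact Fuchsian group is induced by a homeomorphism of $\HH$ \cite{Mac}. The Teichm\"uller space of a triangle group is a point, so the homeomorphism can be chosen to be an isometry $f$.

Then $f$ descends to a holomorphic or antiholomorphic automorphism of $\PP^1$ which permutes $0,1,\infty$, and this gives i). In case ii) the three points are fixed, so this automorphism is the identity or complex conjugation.
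\end{proof}

We now describe the surfaces $S_A$ in these terms.

\begin{rem}\label{fermat}
Let $\Delta=\Delta(n,n,n)$, and let $\ab\colon\Delta\to\ZZ_n^2$ be the abelianization, which sends $x,y,z$ to $e_1,e_2,e_3$. Then $\HH/\ker(\ab)=F_n$. A matrix $A$ is admissible if and only if $\langle Ae_i\rangle\cap\langle e_j\rangle=0$ for all $i,j$. The surface $S_A$ is given by the structure $(A\circ\ab,\ab)$, and its fundamental group is
$$\Gamma_A=\{(u,v)\in\Delta\times\Delta\mid\ab(v)=A\,\ab(u)\}\,.$$
For example $A_0:=\mat1{-2}2{-1}$ is admissible for every $n$ coprime to $6$, since $\det A_0=3$ and $\det(A_0e_i,e_j)\in\{\pm1,\pm2\}$. Note that $A_0^2=-3I$.
\end{rem}

\section{The twists of a Beauville surface}\label{twists}

We denote by $c\in\GQ$ complex conjugation and by $\kappa\colon\GQ\to\wh\ZZ^*$ the cyclotomic character. Since $U$ and its base point are defined over $\QQ$, there is a continuous action $\sigma\mapsto\alpha_\sigma$ of $\GQ$ on $\wh F=\pialg(U)$. We use the following standard properties (see \cite{SGA1} and \cite[Chapters 4 and 5]{Sza}).

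\begin{enumerate}
\item The elements $\alpha_\sigma(x),\alpha_\sigma(y),\alpha_\sigma(z)$ are conjugate to $x^{\kappa(\sigma)},y^{\kappa(\sigma)},z^{\kappa(\sigma)}$ respectively, and $\alpha_c$ extends $\iota$.
\item If a finite \'etale cover of $U$ corresponds to an open subgroup $V\subset\wh F$, its conjugate by $\sigma$ corresponds to $\alpha_\sigma(V)$. If $V$ is stable under all the $\alpha_\sigma$, the cover has a model over $\QQ$.
\item The analogue of (2) holds for $U\times U$, with the action $\alpha_\sigma\times\alpha_\sigma$ on $\pialg(U\times U)=\wh F\times\wh F$.
\end{enumerate}

By (1), $\alpha_\sigma$ preserves the closed normal subgroup generated by $x^{m_1}$, $y^{m_2}$, $z^{m_3}$. So it descends to the completion of every triangle group, where we keep the same notation.

\begin{prop}\label{twist}
Let $(\theta_1,\theta_2)$ be a Beauville structure on $G$, with surface $S$ and fundamental group $\Gamma$. Let $\sigma,\tau\in\GQ$, and set
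$$\theta_1':=(\theta_1\circ\alpha_\sigma^{-1})_{|\Delta_1}\,,\qquad\theta_2':=(\theta_2\circ\alpha_\tau^{-1})_{|\Delta_2}\,.$$
Then $(\theta'_1,\theta'_2)$ is a Beauville structure on $G$, and its surface $S^{\sigma,\tau}$ satisfies
\begin{equation}\label{twistedgroup}
\pialg(S^{\sigma,\tau})=(\alpha_\sigma\times\alpha_\tau)(\wh\Gamma)\cong\pialg(S)\,.
\end{equation}
\end{prop}

\begin{proof}
The $\theta_i'$ are surjective because $\Delta_i$ is dense in $\wh\Delta_i$. By (1), the subgroup $\langle\theta_i'(x)\rangle$ is conjugate in $G$ to $\langle\theta_i(x)\rangle$, and the same holds for $y$ and $z$. Hence $\theta'_i$ preserves the orders of $x,y,z$, which means that its kernel is torsion-free, and $\Sigma(\theta_i')=\Sigma(\theta_i)$. So we have a Beauville structure.

By Remark \ref{closure}, a pair $(u,v)\in\wh\Delta_1\times\wh\Delta_2$ lies in $\pialg(S^{\sigma,\tau})$ if and only if $\theta_1(\alpha_\sigma^{-1}(u))=\theta_2(\alpha_\tau^{-1}(v))$. This is (\ref{twistedgroup}).
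\end{proof}

\begin{defi}
We call $S^{\sigma,\tau}=(C_1^\sigma\times C_2^\tau)/G$ the \emph{twist} of $S$ by $(\sigma,\tau)$.
\end{defi}

The conjugates of $S$ are its diagonal twists.

\begin{lem}\label{diagonal}
The surface $S$ is defined over $\Qb$, and its conjugate $S^\sigma$ is isomorphic to $S^{\sigma,\sigma}$. If $\wh\Gamma$ is stable under $\alpha_\sigma\times\alpha_\sigma$ for every $\sigma$, then $S$ is defined over $\QQ$.
\end{lem}

\begin{proof}
The finite map $S\to C_1/G\times C_2/G=\PP^1\times\PP^1$ is \'etale over $U\times U$. There it corresponds to the preimage of $\wh\Gamma$ in $\wh F\times\wh F$. Since $S$ is smooth, it is the normalization of $\PP^1\times\PP^1$ in this cover. The statements now follow from (3).
\end{proof}

\begin{cor}\label{scalar}
The twist of $S_A$ by $(\sigma,\tau)$ is $S_{kA}$, where $k$ is the class of $\kappa(\tau)\kappa(\sigma)^{-1}$ modulo $n$. In particular $S_A$ is defined over $\QQ$, and $\pialg(S_A)\cong\pialg(S_{kA})$ for every $k\in\ZZ_n^*$.
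\end{cor}

\begin{proof}
By (1) we have $\ab\circ\alpha_\sigma=\kappa(\sigma)\,\ab$, so $(\alpha_\sigma\times\alpha_\tau)(\wh\Gamma_A)=\wh\Gamma_{kA}$. For $\sigma=\tau$ we get $k=1$, and Lemma \ref{diagonal} applies. Every $k\in\ZZ_n^*$ occurs because $\kappa$ is surjective.
\end{proof}

\begin{rem}
The isomorphism in Corollary \ref{scalar} has a geometric counterpart in characteristic $\ell\nmid n$. The product of the identity of $F_n$ and its Frobenius morphism carries the action of $G_A$ to that of $G_{\ell A}$. It therefore descends to a purely inseparable finite map from the reduction of $S_A$ to the reduction of $S_{\ell A}$.
\end{rem}

\section{The K\"ahler groups with the same finite quotients}\label{genus}

A K\"ahler group $\Lambda$ admits, up to isomorphisms of the targets, only finitely many epimorphisms $\psi_i\colon\Lambda\to\Phi_i$ ($1\le i\le r$) with finitely generated kernel onto cocompact Fuchsian groups. Their product $\psi=(\psi_1,\dots,\psi_r)$ is the \emph{universal homomorphism} of $\Lambda$. We quote the following facts.

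\begin{thm}[{\cite[Sections 2.3 and 3]{HLPSV}}]\label{univ}\quad
\begin{itemize}
\item[i)] For $i\neq j$ the image of $(\psi_i,\psi_j)$ has finite index in $\Phi_i\times\Phi_j$.
\item[ii)] If a K\"ahler subgroup of a product of cocompact Fuchsian groups surjects onto each factor and meets each factor nontrivially, then the inclusion is its universal homomorphism.
\item[iii)] Let $\Lambda'$ be a K\"ahler group with universal homomorphism $\psi'\colon\Lambda'\to\Phi_1'\times\dots\times\Phi_s'$, and let $\Theta\colon\wh{\Lambda'}\to\wh\Lambda$ be an isomorphism. Then $r=s$ and, after reordering, $\Phi_i'\cong\Phi_i$. Moreover there are isomorphisms $\gamma_i\colon\wh{\Phi_i'}\to\wh\Phi_i$ such that $\wh\psi_i\circ\Theta=\gamma_i\circ\wh{\psi_i'}$.
\end{itemize}
\end{thm}

\begin{prop}\label{locate}
Let $\Gamma\subset\Delta_1\times\Delta_2$ be the fundamental group of a Beauville surface, and let $\Lambda$ be a residually finite K\"ahler group with $\wh\Lambda\cong\wh\Gamma$. Then there are $\gamma_i\in\Aut(\wh\Delta_i)$ such that
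$$\Lambda\cong(\gamma_1\times\gamma_2)(\wh\Gamma)\cap(\Delta_1\times\Delta_2)\,.$$
\end{prop}

\begin{proof}
Fix an isomorphism $\Theta\colon\wh\Gamma\to\wh\Lambda$. By parts ii) and iii) of Theorem \ref{univ}, we can identify the target of the universal homomorphism $\psi$ of $\Lambda$ with $\Delta_1\times\Delta_2$. Then $\wh\psi\circ\Theta$ is the restriction to $\wh\Gamma$ of an automorphism $\gamma_1\times\gamma_2$.

In particular $\wh\psi$ is injective, and so is $\psi$, because $\Lambda$ is residually finite. By part i), $\psi(\Lambda)$ has finite index in $\Delta_1\times\Delta_2$. It is therefore the intersection of $\Delta_1\times\Delta_2$ with its closure, which is $\wh\psi(\wh\Lambda)=(\gamma_1\times\gamma_2)(\wh\Gamma)$.
\end{proof}

To apply this to $S_A$ we need to know how arbitrary automorphisms of $\wh\Delta$ act on the abelianization.

\begin{lem}\label{images}
Let $\Delta=\Delta(n,n,n)$. The image of $\Aut(\Delta)$ in $\GL_2(\ZZ_n)$ is $\pm W$, and the image of $\Aut(\wh\Delta)$ is $\ZZ_n^*\cdot W$.
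\end{lem}

\begin{proof}
By Lemma \ref{auttri} i) the first image is contained in $\pm W$. The cyclic permutation of $x,y,z$, the exchange of $x$ and $y$, and $\iota$ are automorphisms of $\Delta$, and their images generate $\pm W$.

The second image contains $W$, and it contains the scalars since $\alpha_\sigma$ acts as $\kappa(\sigma)$. Conversely, let $M$ be the matrix of some $\gamma\in\Aut(\wh\Delta)$. By \cite[Theorem 5.1]{BCR}, every finite subgroup of the profinite completion of a cocompact Fuchsian group is conjugate to a subgroup of the group itself. Hence each of $\gamma(x),\gamma(y),\gamma(z)$ is conjugate to a power of $x$, $y$ or $z$, and we can write $Me_i=k_ie_{j(i)}$.

Any two of the vectors $Me_i$ form a basis, so $j$ is a permutation and the $k_i$ are units. After multiplying $M$ by an element of $W$ we have $Me_i=k_ie_i$. The relation $e_1+e_2+e_3=0$ then gives $k_1=k_2=k_3$.
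\end{proof}

\section{The field of moduli}\label{moduli}

The \emph{field of moduli} of a Beauville surface $S$ is the fixed field of the group $\{\sigma\in\GQ\mid S^\sigma\cong S\}$. In this section we construct \'etale covers of the surfaces $S_A$ which are defined over $\QQ$, but have twists with large field of moduli. We need the following result.

\begin{thm}[\cite{GJ}]\label{faithful}
For every triangle group $\Delta$, the group $\GQ$ acts faithfully on the isomorphism classes of the curves $\HH/N$, where $N$ runs over the torsion-free normal subgroups of finite index of $\Delta$. In particular $\alpha_\sigma$ is an inner automorphism of $\wh\Delta$ only for $\sigma=1$.
\end{thm}

Throughout this section we set
$$\Delta_0:=\Delta(5,7,11)\,,\qquad n:=5\cdot7\cdot11\,,\qquad\Delta:=\Delta(n,n,n)\,.$$
Since $5,7,11$ are distinct primes, $\Delta_0$ is perfect, and in every nontrivial quotient of $\Delta_0$ the elements $x,y,z$ have orders exactly $5,7,11$.

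Let $H\neq\{1\}$ be the quotient of $\wh\Delta_0$ by an open characteristic subgroup, and let $\eta$ be the composite $\Delta\to\Delta_0\to H$. The Galois action induces a continuous homomorphism $\rho\colon\GQ\to\Aut(H)$ with
$$\eta\circ\alpha_\sigma=\rho(\sigma)\circ\eta\,.$$
We write $[a]$ for the class in $\Out(H)$ of an element $a\in\Aut(H)$.

\begin{lem}\label{large}
For every number field $L$ one can choose $H$ so that every $\sigma$ with $[\rho(\sigma)]=1$ acts trivially on $L$.
\end{lem}

\begin{proof}
The group $\wh\Delta_0$ is topologically finitely generated, so it is the inverse limit of the quotients $H$. By compactness, an automorphism which is inner on every $H$ is inner. By Theorem \ref{faithful}, the open subgroups $\{\sigma\mid[\rho(\sigma)]=1\}$ therefore have trivial intersection. They form a directed family, so, again by compactness, one of them is contained in $\Gal(\Qb/L)$.
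\end{proof}

Set $G:=\ZZ_n^2\times H$ and $\theta:=(\ab,\eta)\colon\Delta\to G$. The map $\theta$ is surjective, because an abelian group and a perfect group have no nontrivial common quotient.

Let $A\in\GL_2(\ZZ_n)$ be admissible and let $a\in\Aut(H)$. Since $\ab$ is injective on $\langle x\rangle$, $\langle y\rangle$ and $\langle z\rangle$, the kernel of $\theta$ is torsion-free, and every nontrivial element of $\Sigma(\theta)$ has nonzero component in $\ZZ_n^2$. It follows that $((A\times a)\circ\theta,\ \theta)$ is a Beauville structure on $G$.

\begin{defi}
We denote by $S_{A,a}$ the surface given by this structure, and by
$$\Gamma_{A,a}=\{(u,v)\in\Delta\times\Delta\mid\ab(v)=A\,\ab(u),\ \eta(v)=a(\eta(u))\}$$
its fundamental group.
\end{defi}

The group $\Gamma_{A,a}$ is the preimage of the graph of $A\times a\in\Aut(G)$, so as a subgroup of $\Delta\times\Delta$ it determines $A$ and $a$. From (\ref{twistedgroup}) we get
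\begin{equation}\label{twistAa}
(S_{A,a})^{\sigma,\tau}=S_{kA,\ \rho(\tau)a\rho(\sigma)^{-1}}\,,\qquad k=\kappa(\tau)\kappa(\sigma)^{-1}\,.
\end{equation}
In particular $\wh\Gamma_{A,\id}$ is stable under every $\alpha_\sigma\times\alpha_\sigma$, and by Lemma \ref{diagonal} the surface $S_{A,\id}$ is defined over $\QQ$.

\begin{lem}\label{distinguish}
Let $A,B$ be admissible and let $a,b\in\Aut(H)$.
\begin{itemize}
\item[i)] If $\Gamma_{A,a}\cong\Gamma_{B,b}$, then $[b]=[\rho(c)]^{i}\,[a]^{\pm1}\,[\rho(c)]^{j}$ with $i,j\in\{0,1\}$.
\item[ii)] If $S_{A,a}\cong S_{B,b}$, then $(B,[b])$ equals $(A,[a])$ or $(A^{-1},[a]^{-1})$.
\end{itemize}
\end{lem}

\begin{proof}
i) Exchanging the factors maps $\Gamma_{A,a}$ to $\Gamma_{A^{-1},a^{-1}}$. So, by Lemma \ref{product}, after possibly inverting $(A,a)$ we have
$$(\beta_1\times\beta_2)(\Gamma_{A,a})=\Gamma_{B,b}\,,\qquad\beta_1,\beta_2\in\Aut(\Delta)\,.$$
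Both groups meet each factor of $\Delta\times\Delta$ in $\ker\theta$. Hence $\beta_i$ preserves $\ker\theta$ and induces an automorphism $\bar\beta_i$ of $G$, and
\begin{equation}\label{graphs}
B\times b=\bar\beta_2\circ(A\times a)\circ\bar\beta_1^{-1}\,.
\end{equation}

The automorphism $\bar\beta_i$ descends to $G/Z(G)=H/Z(H)$. This is a nontrivial quotient of $\Delta_0$, as $H$ is perfect, so the images of $x,y,z$ in it have three different orders. By Lemma \ref{auttri} i), $\beta_i$ permutes the conjugacy classes of $\langle x\rangle$, $\langle y\rangle$, $\langle z\rangle$, and we conclude that it fixes each of them. By Lemma \ref{auttri} ii), either $\beta_i$ or $\beta_i\circ\iota$ is inner. Since $\iota$ induces $\rho(c)$ on $H$, the claim follows from (\ref{graphs}).

ii) An isomorphism of the surfaces lifts to an element of
$$\Aut(\HH\times\HH)=\PSL_2(\RR)^2\rtimes\ZZ_2$$
which conjugates $\Gamma_{A,a}$ to $\Gamma_{B,b}$. In the argument above we can then take both $\beta_i$ induced by holomorphic isometries. So they are inner, and (\ref{graphs}) gives $B=A$ and $[b]=[a]$, up to the initial inversion.
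\end{proof}

We also need an elementary fact from Galois theory.

\begin{lem}\label{centralizer}
Let $K/\QQ$ be a finite Galois extension. There are a finite Galois extension $L/\QQ$ containing $K$ and an element $\tau\in\Gal(L/K)$ whose centralizer in $\Gal(L/\QQ)$ is contained in $\Gal(L/K)$.
\end{lem}

\begin{proof}
Let $\ell$ be a prime which splits completely in $K$. Choose $t\in K$ with valuation $1$ at one prime above $\ell$ and valuation $0$ at the others. The elements $g(t)$, for $g\in\Gal(K/\QQ)$, are then independent in $K^*/K^{*2}$.

Let $L$ be obtained from $K$ by adjoining their square roots, and let $\tau$ be the automorphism which changes the sign of $\sqrt t$ and of no other $\sqrt{g(t)}$. For $\sigma\in\Gal(L/\QQ)$, the element $\sigma\tau\sigma^{-1}$ changes only the sign of $\sqrt{\sigma(t)}$. So it equals $\tau$ only if $\sigma$ is trivial on $K$.
\end{proof}

\begin{proof}[Proof of Theorem C]
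In both parts we take $S:=S_{A_0,\id}$, with $A_0$ as in Remark \ref{fermat} and a suitable $H$. This surface is defined over $\QQ$. By (\ref{twistAa}) and Proposition \ref{twist}, for every $\tau$ the surface
$$S':=S^{1,\tau}=S_{\kappa(\tau)A_0,\ \rho(\tau)}$$
has the same algebraic fundamental group as $S$.

i) Since $\tau\neq1$ and $c\tau\neq1$, Lemma \ref{large} provides $H$ with $[\rho(\tau)]\notin\{1,[\rho(c)]\}$. By Lemma \ref{distinguish} i), $\pi_1(S')\not\cong\pi_1(S)$.

ii) Enlarging $K$, we may assume that it is Galois over $\QQ$ and contains the $n$-th roots of unity. Take $L$ and $\tau$ as in Lemma \ref{centralizer}, extend $\tau$ to $\Qb$, and take $H$ as in Lemma \ref{large}. Then $\kappa(\tau)\equiv1\bmod n$, so $S'=S_{A_0,\rho(\tau)}$. By Lemma \ref{diagonal} and (\ref{twistAa}),
$$(S')^\sigma\cong S_{A_0,\ \rho(\sigma\tau\sigma^{-1})}\,.$$
Assume that $(S')^\sigma\cong S'$. Since $A_0^2=-3I\neq I$, Lemma \ref{distinguish} ii) gives $[\rho(\sigma\tau\sigma^{-1}\tau^{-1})]=1$. Hence $\sigma$ and $\tau$ commute on $L$, and $\sigma$ acts trivially on $K$. This proves that $K$ is contained in the field of moduli of $S'$.
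\end{proof}

\section{The abelian Beauville surfaces}\label{class}

We return to an arbitrary $n>1$ coprime to $6$, and set $\Delta=\Delta(n,n,n)$. If $\gamma_1,\gamma_2\in\Aut(\wh\Delta)$ act on $\ZZ_n^2$ by the matrices $M_1,M_2$, then
\begin{equation}\label{move}
(\gamma_1\times\gamma_2)(\wh\Gamma_A)\cap(\Delta\times\Delta)=\Gamma_{M_2AM_1^{-1}}\,.
\end{equation}
When $\gamma_1$ and $\gamma_2$ come from $\Aut(\Delta)$, the left hand side is $(\gamma_1\times\gamma_2)(\Gamma_A)$.

\begin{proof}[Proof of Theorem B]
i) Exchanging the factors maps $\Gamma_A$ to $\Gamma_{A^{-1}}$, and the subgroup $\Gamma_B\subset\Delta\times\Delta$ determines $B$. By Lemma \ref{product} and (\ref{move}), we have $\Gamma_A\cong\Gamma_B$ if and only if $B=M_2A^{\pm1}M_1^{-1}$ with $M_1,M_2$ in the image of $\Aut(\Delta)$. By Lemma \ref{images} this image is $\pm W$.

iii) The groups $\Gamma_{kA}$ are residually finite and K\"ahler, and by Corollary \ref{scalar} they have the required completion. Conversely, let $\Lambda$ be a residually finite K\"ahler group with $\wh\Lambda\cong\wh\Gamma_A$. By Proposition \ref{locate}, (\ref{move}) and Lemma \ref{images}, we have $\Lambda\cong\Gamma_{B'}$ with $B'\in W(kA)W$ for some $k\in\ZZ_n^*$. By i), $\Gamma_{B'}\cong\Gamma_{kA}$.

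ii) By iii), $\wh\Gamma_B\cong\wh\Gamma_A$ if and only if $\Gamma_B\cong\Gamma_{kA}$ for some $k$. We conclude by i).
\end{proof}

\begin{proof}[Proof of Theorem A]
Write $S=S_A$. The elements of $\pm W$ have determinant $\pm1$. So, by Theorem B i), the set
$$\delta(A):=\{(\det A)^2,(\det A)^{-2}\}\subset\ZZ_n^*$$
only depends on the isomorphism class of $\pi_1(S_A)$.

Let $m$ be the number of fourth powers in $\ZZ_n^*$. Since $(\det kA)^2=k^4(\det A)^2$, the sets $\delta(kA)$ take at least $m/2$ different values. Hence the surfaces $S_{kA}$ have at least $m/2$ different topological fundamental groups. By Corollary \ref{scalar} they are all defined over $\QQ$, and have the same algebraic fundamental group.

If $n=p$ is prime, then $m=(p-1)/\gcd(4,p-1)\geq(p-1)/4$, which gives the last statement. In general, $n>5$ is divisible by $25$ or by a prime $p\geq7$. The group $\ZZ_{25}^*$ has $5$ fourth powers, and $\ZZ_p^*$ has at least $3$. So $m\geq3$, and there are at least two topological fundamental groups.
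\end{proof}

\begin{cor}\label{five}
The group $\pi_1(S_A)$ is determined by its profinite completion among residually finite K\"ahler groups if and only if $n=5$.
\end{cor}

\begin{proof}
For $n>5$ use Theorem A. For $n=5$ all the surfaces $S_A$ are isomorphic \cite{GJT1}, and we conclude by Theorem B iii).
\end{proof}

For prime exponent, Theorem B ii) has a projective interpretation.

\begin{cor}\label{triples}
Let $p\geq5$ be a prime. The isomorphism classes of the algebraic fundamental groups of the Beauville surfaces with group $\ZZ_p^2$ are in bijection with the $\PGL_2(\FF_p)$-orbits of unordered pairs of disjoint $3$-element subsets of $\PP^1(\FF_p)$.
\end{cor}

\begin{proof}
Let $T\subset\PP^1(\FF_p)$ be the set of lines spanned by $e_1,e_2,e_3$. A matrix $A$ is admissible if and only if $AT\cap T=\emptyset$. The group $\PGL_2(\FF_p)$ acts transitively on the $3$-element subsets, and the stabilizer of $T$ is the image of $W$. So the sets $\FF_p^*\cdot WAW$ correspond to the orbits of the ordered pairs $(T,AT)$. Replacing $A$ by $A^{-1}$ exchanges the two members of the pair, up to the action of $\PGL_2(\FF_p)$.
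\end{proof}

We finally compute Table \ref{tab}. Let $p=7$ and label the lines by their slopes, so that $T=\{0,\infty,1\}$. The stabilizer of $T$ is generated by $s\mapsto1/s$ and $s\mapsto1-s$. It acts on $\{2,4,6\}$ as the full symmetric group, and on $\{3,5\}$ through the sign.

The ten triples disjoint from $T$ therefore form three orbits, represented by $\{2,4,6\}$, $\{3,5,6\}$ and $\{2,3,4\}$, with stabilizers of order $6$, $2$ and $1$. These orders do not change when the two triples are exchanged, so the exchange preserves each orbit. By Corollary \ref{triples} there are exactly three algebraic fundamental groups. They are represented by the matrices $A$ in Table \ref{tab}, all of determinant $\pm1$.

Fix one of these matrices. By Theorem B the corresponding topological groups are $\Gamma_A$, $\Gamma_{2A}$ and $\Gamma_{3A}$. Since the exchange preserves the orbit, $A^{-1}\in k\,WAW$ for some $k$. Taking determinants gives $k^4=1$, so $k=\pm1$. Then
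$$(2A)^{-1}=-3A^{-1}\in\pm W(3A)W\,,$$
and $\Gamma_{2A}\cong\Gamma_{3A}$. On the other hand $\delta(A)=\{1\}$ and $\delta(2A)=\{2,4\}$, so $\Gamma_A\not\cong\Gamma_{2A}$. Each row thus carries exactly two topological fundamental groups.

\end{document}
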